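\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\fix{\operatorname{Fix}}
\newcommand\Mo{M\ddot{o}}
\newcommand\case[2]{\medskip\noindent{\bf Case #1.} {\it #2}\smallskip}

\title{The maximal number of 3-bridge links\\ with the same double branched covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birman, Gonz\'alez-Acu\~na and Montesinos found pairs of inequivalent 3-bridge knots with the same double branched covering.
We prove that at most six 3-bridge links can share a double branched covering, that their number is never five, and we determine the 3-manifolds for which it is six.
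The bound is attained by hyperbolic knots.
\end{abstract}

\section{Introduction}

A {\it 3-bridge sphere} of a link $L\subset S^3$ is a sphere which splits $(S^3,L)$ into two trivial tangles with three strings each.
The link is a {\it 3-bridge link} if it has such a sphere, and no sphere splits it into trivial tangles with fewer strings.
Links are unoriented, and are considered up to orientation-preserving diffeomorphisms of $S^3$.
For a closed connected oriented 3-manifold $M$, let $n(M)$ be the number of 3-bridge links whose double branched covering is $M$, as an oriented manifold.

A 2-bridge link is determined by its double branched covering \cite{HR}.
For links with many bridges, on the other hand, arbitrarily many can share a covering, as one sees by permuting the tangles of a Montesinos link \cite{Mon}.
Three bridges is the first case in which uniqueness fails.
Birman and Hilden \cite{BH} showed that every manifold of Heegaard genus 2 is the double branched covering of a 3-bridge link, and Birman, Gonz\'alez-Acu\~na and Montesinos \cite{BGM} gave examples with $n(M)\ge2$.
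Further examples occur among the arborescent links classified by Jang \cite{Jan1}.
When $M$ is hyperbolic, it is the double branched covering of at most nine links of any bridge number, by Reni \cite{Ren} and Mecchia and Reni \cite{MR}.
That bound is sharp \cite{Kaw}, and it drops to three for links with at least three components \cite{MZ}.
See \cite{Pao} for a recent survey.
To our knowledge, the largest possible value of $n(M)$ has remained unknown.
We determine it, together with all the other values.

\begin{theorem}\label{main}
The values taken by $n(M)$ are exactly $0,1,2,3,4$ and $6$.
We have $n(M)=6$ if and only if $M$ is of type $(p,q;r_1,r_2,r_3)$ with $r_1,r_2,r_3$ pairwise distinct and $q^2\not\equiv1\pmod p$.
If $M$ is hyperbolic, then $n(M)\le3$.
\end{theorem}

The manifolds in the statement are defined as follows.
Let $K=S(p,q)$ be a hyperbolic 2-bridge knot, with exterior $E(K)$.
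Let $N$ be the oriented Seifert fibered space over a disk with three exceptional fibers whose Seifert invariants are $r_1,r_2,r_3\in(\Q/\Z)\setminus\{0\}$.
We say that $M$ is {\it of type $(p,q;r_1,r_2,r_3)$} if it is obtained by gluing $N$ to $E(K)$ so that a regular fiber becomes a meridian of $K$.

\begin{corollary}\label{cor}
There are six hyperbolic 3-bridge knots, distinct even up to mirror image, whose double branched coverings are the same integral homology sphere.
No seven distinct 3-bridge links have the same oriented double branched covering.
\end{corollary}

\begin{remark}
Equivalently, the genus-2 Heegaard splittings of a 3-manifold give rise to at most six conjugacy classes of hyperelliptic involutions, although there may be infinitely many splittings up to isotopy (see \cite{Jan2}).
Only 3-bridge links are counted here; the same manifold may also cover links with more bridges \cite{BM}.
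We do not claim that the bound for hyperbolic $M$ is sharp.
\end{remark}

We count involutions rather than Heegaard surfaces.
This point of view goes back to \cite{BGM}, and its interaction with twists along tori was developed by Jang \cite{Jan1,Jan2}.
The counting in Section \ref{pieces} is a quantitative form of the mutation arguments of Bonahon and Siebenmann \cite{Bon}.
For hyperbolic $M$ we apply the method of \cite{Ren,MR} to the classification of Rubinstein and Scharlemann \cite{RS}.
The extremal examples combine the permutation of rational tangles \cite{Mon} with a change of strong inversion, as in Montesinos and Whitten \cite{MW}.

\section{Genus-2 Heegaard surfaces and their involutions}\label{heegaard}

We work in the smooth category.
Unless otherwise stated, diffeomorphisms preserve orientation, and conjugacy means conjugacy by such a diffeomorphism.
An involution of a torus is {\it elliptic} if it acts as $-1$ on first homology.
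It then has four fixed points, and it extends over any solid torus bounded by the torus, with quotient a rational tangle.

Let $F$ be a genus-2 Heegaard surface of $M$.
There is an involution $\tau_F$ of $M$ which preserves both handlebodies and is hyperelliptic on $F$.
It is unique up to conjugation by diffeomorphisms isotopic to the identity.
The quotient $M/\tau_F$ is $S^3$, the branch set is a link $L_F$ with 3-bridge sphere $F/\tau_F$, and every 3-bridge link covered by $M$ arises in this way \cite{BH}.
The links $L_F$ and $L_{F'}$ are equivalent if and only if $\tau_F$ and $\tau_{F'}$ are conjugate.
The number of components of $L_F$ is $1+\dim H_1(M;\Z_2)$, so it does not depend on $F$.

\begin{theorem}[\cite{RS,BS}]\label{rs}
Let $F$ and $F'$ be genus-2 Heegaard surfaces of a closed orientable hyperbolic 3-manifold $M$.
Then $\tau_F$ and $\tau_{F'}$ are isotopic to involutions which commute and have a common fixed point.
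\end{theorem}

\begin{proof}
Commutativity is one of the main conclusions of \cite{RS}, and it survives the correction made in \cite{BS}.
The common fixed point is not stated as a theorem there, so we explain how it follows from their classification (\cite[Theorem 9.4]{RS} and \cite[Section 5]{BS}).
That classification says that non-isotopic $F$ and $F'$ are related as in Example 4.1, 4.2 or 4.4 of \cite{RS}, or form a Dehn-derived pair.
In Examples 4.1 and 4.2 the two involutions coincide, and the same holds for Dehn-derived pairs \cite[Corollary 2.4]{BS}.

In Example 4.4, $M$ is the union of a manifold $M_0$ and a Seifert fibered space over a disk, which is a solid torus because $M$ is hyperbolic.
Here $M_0$ is obtained by gluing two genus-2 handlebodies along a four-holed sphere, possibly with surgery on curves pushed off that sphere.
On $M_0$, each of $\tau_F$ and $\tau_{F'}$ is one of two commuting $\pi$-rotations, whose axes cross inside the handlebodies away from the surgery curves.
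Both rotations are elliptic on $\partial M_0$, so the group they generate extends over the solid torus.
This gives the required involutions.
\end{proof}

We recall some facts on a nontrivial 2-bridge knot or link $K$.
Its 2-bridge sphere $S$ is unique up to isotopy of the pair $(S^3,K)$ \cite{Ota}.
A group $G\cong\Z_2\oplus\Z_2$ acts on $(S^3,K)$, preserving each side of $S$ and acting on $S\cap K$ by the three double transpositions.
If $K$ has two components, one involution in $G$ is a strong inversion and the other two exchange the components.
If $K$ is a knot, then $G=\{1,s_1,s_2,\rho\}$.
The strong inversion $s_1$ preserves each upper string, the strong inversion $s_2$ preserves each lower string, and $\rho=s_1s_2$ acts freely on $K$.

If $K=S(p,q)$ is a hyperbolic knot, the orientation-preserving isometry group of its complement is $G$ when $q^2\not\equiv1\pmod p$, and is dihedral of order 8 otherwise \cite{Sak}.
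The isometries which preserve the direction of $K$ form a cyclic subgroup of index two containing $\rho$.

Let $D[k]$, $A[k]$ and $\Mo[k]$ denote the classes of orientable Seifert fibered spaces with $k$ exceptional fibers over a disk, an annulus and a M\"obius band.
For a Sol manifold, the JSJ system will mean its unique essential torus.
The following is Kobayashi's theorem \cite{Kob}, in the form given by Jang \cite[Theorem 2.2 and its proof]{Jan2}.

\begin{theorem}\label{kob}
Let $M$ be irreducible with nonempty JSJ system, and let $F$ be a genus-2 Heegaard surface.
After an isotopy of $F$, there is a decomposition $M=X\cup_TY$ along a union $T$ of tori, where $X$ is Seifert fibered, $Y$ is the exterior of a knot or link $K$, and the regular fibers of $X$ are meridians of $K$.
The surface $F\cap X$ consists of essential saturated annuli cutting $X$ into solid tori, and one of the following holds.
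\begin{enumerate}
\item[\rm(1)] $X\in D[2]$, and $K$ is a 1-bridge knot in a lens space. Either $Y$ is hyperbolic, or it is Seifert fibered and its fiber is not a meridian. The surface $F\cap X$ is one annulus and $F\cap Y$ is a 1-bridge torus.
\item[\rm(2)] $X\in D[2]\cup D[3]$, and $K$ is a 2-bridge knot. Two annuli cut $X$ into three solid tori.
\item[\rm(3)] Either $X\in\Mo[k]$ and $K$ is a 2-bridge knot, or $X\in A[k]$ and $K$ is a 2-component 2-bridge link, where $k\le2$. Two annuli cut $X$ into two solid tori.
\item[\rm(4)] $X$ has two components, both in $D[2]$ and each containing one annulus, and $K$ is a 2-component 2-bridge link.
\end{enumerate}
In {\rm(2)--(4)}, $K$ is nontrivial and $F\cap Y$ is a 2-bridge sphere.
The union $T$ is the JSJ system, except that in {\rm(3)} $X$ or $Y$ may be $T^2\times I$, in which case $T$ consists of two parallel copies of the JSJ torus.
\end{theorem}

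A Seifert fibration of a lens space has base $S^2$ with at most two exceptional fibers, or base $\mathbb RP^2$ with at most one.
Hence a Seifert fibered $Y$ in (1) belongs to $D[2]\cup\Mo[0]\cup\Mo[1]$.

\begin{lemma}\label{form}
In Theorem \ref{kob} we may choose $\tau_F$ to preserve $X$, $Y$, each annulus of $F\cap X$, and each of the solid tori into which these annuli cut $X$.
It exchanges the ends of each annulus and is elliptic on the boundary of each solid torus.
In {\rm(2)--(4)} it restricts on $Y$ to an element of $G$.
In {\rm(1), (2)} and {\rm(4)} it is elliptic on each component of $T$, and in {\rm(3)} it acts freely on $T$.
\end{lemma}

\begin{proof}
In (2)--(4), take the element of $G$ which exchanges the two boundary circles of each annulus of $F\cap X$.
In (1), take the involution of the 1-bridge torus which has four fixed points and exchanges the two punctures.
It is central in the mapping class group of the twice-punctured torus, so it extends to both sides, and hence to $Y$.

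Extend the involution over each annulus of $F\cap X$ by a rotation with two fixed points.
It now preserves the boundary of each solid torus $U$ of $X$ cut along $F$, and has fixed points there.
So it is elliptic on $\partial U$ and extends over $U$.
The resulting involution of $M$ preserves both handlebodies and has six fixed points on $F$, so it is $\tau_F$.

In (1), (2) and (4), each component of $T$ meets some $\partial U$ which contains just one annulus of $F$.
The other two fixed points on $\partial U$ then lie on $T$.
In (3), each $\partial U$ contains both annuli, which carry all four of its fixed points.
\end{proof}

\section{Involutions of the pieces}\label{pieces}

Let $N$ be a compact oriented 3-manifold bounded by tori.
We call a diffeomorphism of $N$ {\it neutral} if it acts trivially on $H_1(\partial N)$.
We call an involution $\tau$ {\it admissible} if it is elliptic on each boundary torus and $N/\tau$ is a punctured 3-sphere.
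A {\it class} of admissible involutions is an orbit under conjugation by neutral diffeomorphisms, and $c(N)$ denotes the number of classes.

The four fixed points of an elliptic involution of a torus $T_0$ form an affine space over $H_1(T_0;\Z_2)$.
A diffeomorphism $h$ of $T_0$ which commutes with the involution and acts trivially on $H_1(T_0)$ permutes these points by a translation $t(h)\in H_1(T_0;\Z_2)$.
The map $t$ is a homomorphism.
If $t(h)=0$, then $h$ is equivariantly isotopic to the identity, because the mapping class group of the quotient four-punctured sphere is $(\Z_2\oplus\Z_2)\rtimes PSL_2(\Z)$.
For admissible $\tau$ we put
$$Z(\tau)=\{t(h|_{\partial N})\mid h\text{ is neutral and commutes with }\tau\}\subset H_1(\partial N;\Z_2).$$
This subgroup depends only on the class of $\tau$.

\begin{lemma}\label{seif}
Let $N\in D[2]\cup D[3]\cup A[1]\cup\Mo[0]\cup\Mo[1]$.
\begin{enumerate}
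\item[\rm(1)] For each admissible $\tau$, the group $Z(\tau)$ contains the element whose component on each boundary torus is the fiber.
\item[\rm(2)] If $N\in D[3]$, then $c(N)$ is at most the number of distinct Seifert invariants of $N$ in $\Q/\Z$. Otherwise $c(N)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every diffeomorphism of $N$ preserves the given fibration up to isotopy.
By \cite{MS} we may therefore assume that $\tau$ preserves the fibration and a compatible geometric structure.
The half-turn along the fibers is then neutral and commutes with $\tau$.
This proves (1).

The involution induced on the base reverses each boundary circle.
Its fixed set is one arc for a disk, two arcs for an annulus, and an arc together with an isolated point for a M\"obius band.
If a cone point of order $\alpha$ did not lie on a fixed arc, then the fundamental group of the underlying space $N/\tau$ would surject onto $\Z_\alpha$.
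If the fiber over the isolated point were not fixed pointwise, it would surject onto $\Z_2$.
Both are impossible, since $N/\tau$ is simply connected.

Thus $N/\tau$ with its branch set is a Montesinos pair.
The rational tangles and the boundary spheres are strung along a closed band, which is encircled by a ring when the base is a M\"obius band.
Fix on each boundary torus a slope meeting the fiber once.
With these slopes, the fibered pair is determined by the following data \cite{Mon,Bon}: the cyclic sequence of boundary spheres and tangle slopes modulo $\Z$, up to reversal, and the sum of the tangle slopes.
The slopes modulo $\Z$ are the Seifert invariants of $N$, and their sum is given by the relative Euler number.
So only the cyclic sequence can depend on $\tau$.

An isomorphism between two such fibered pairs lifts to a fiber-preserving conjugacy which acts on $H_1(\partial N)$ as $\pm1$.
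Composing with $\tau$ if necessary, we make it neutral.
At most three objects have only one cyclic order up to reversal.
For $N\in D[3]$ there are four objects, and the sequence is determined by the invariant of the tangle opposite the boundary sphere.
This proves (2).
\end{proof}

We shall use the fact that a finite group acting on a hyperbolic 3-manifold of finite volume is conjugate to a group of isometries \cite{DL,MS}.
By Mostow rigidity, the conjugating map can be taken homotopic to the identity.

\begin{lemma}\label{hyp}
Let $N$ be hyperbolic with nonempty boundary.
Let $B$ be its group of neutral isometries, and let $B_2=\{\beta\in B\mid\beta^2=1\}$.
Then $c(N)\le|B_2|$, and for each admissible $\tau$ the group $Z(\tau)$ contains $t(B_2)$.
Moreover, $t(\beta)$ is nonzero on every boundary torus for each $\beta\in B_2\setminus\{1\}$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is an isometry.
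The finite group $B$ acts faithfully by translations on each cusp torus.
This gives the last assertion, and shows that $B$ is abelian and that $\tau\beta\tau=\beta^{-1}$ for $\beta\in B$.
In particular $B_2$ commutes with $\tau$.
All admissible isometries lie in the coset $B\tau$, and $\beta\tau\beta^{-1}=\beta^2\tau$.
Hence $c(N)\le|B/B^2|=|B_2|$.
\end{proof}

\begin{lemma}\label{glue}
Let a union $T$ of separating tori cut $M$ into pieces $N_1,\dots,N_k$.
Fix a class of admissible involutions on each $N_i$, and let $Z_i$ be the associated group.
The involutions of $M$ which restrict to the given classes form at most
$$[\,H_1(T;\Z_2):Z_1+\dots+Z_k\,]$$
conjugacy classes.
\end{lemma}

\begin{proof}
Fix one such involution $\tau$.
For another one, $\tau'$, choose neutral diffeomorphisms $h_i'$ of $N_i$ with $h_i'\tau'h_i'^{-1}=\tau$ on $N_i$.
On a torus between $N_i$ and $N_j$, where $i<j$, the map $h_i'h_j'^{-1}$ commutes with $\tau$ and acts trivially on homology.
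The values of $t$ on these maps define an element $u(\tau')\in H_1(T;\Z_2)$.
By changing the $h_i'$ we can add to it any element of $Z_1+\dots+Z_k$.

Suppose that $u(\tau')$ and $u(\tau'')$ lie in the same coset.
We may assume that they are equal.
The maps $g_i=h_i''^{-1}h_i'$ conjugate $\tau'$ to $\tau''$ on the pieces, and $t(g_ig_j^{-1})=0$ on each torus.
After equivariant isotopies in collars of $T$, the $g_i$ agree along $T$.
They then give a conjugacy from $\tau'$ to $\tau''$ on $M$.
\end{proof}

We refer to the number in Lemma \ref{glue} as the {\it index}.

\section{Proof of Theorem \ref{main}}\label{proof}

The following proposition is proved in Section \ref{extremal}.

\begin{proposition}\label{count}
Let $M$ be of type $(p,q;r_1,r_2,r_3)$.
Let $c$ be the number of distinct elements among $r_1,r_2,r_3$.
Put $d=1$ if $q^2\equiv1\pmod p$, and $d=2$ otherwise.
Then $n(M)=cd$.
\end{proposition}

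The knots $S(15,4)$ and $S(5,2)$ thus realize the values $1,2,3,4$ and $6$, and any manifold of Heegaard genus at least 3 realizes $0$.
It remains to prove that $n(M)\le4$ for all other $M$, and that $n(M)\le3$ for hyperbolic $M$.
We assume $n(M)>0$ and divide into cases according to the geometrization of $M$.

\case{1}{$M$ is reducible.}

Let $L_F$ be a 3-bridge link.
By Haken's lemma, $F$ is a connected sum of two genus-1 splittings, and the summing sphere can be taken invariant under $\tau_F$.
So $L_F=L_1\#L_2$, where each $L_i$ has a 2-bridge sphere.
Neither $L_i$ is the trivial knot.
Hence their coverings are the prime summands of $M$, and these determine $L_1$ and $L_2$ \cite{HR}.
Each $L_i$ has symmetries acting transitively on its oriented components, so $L_1\#L_2$ is well defined.
Thus $n(M)=1$.

\case{2}{$M$ is an irreducible Seifert fibered space.}

By \cite{HR}, $M$ is neither $S^3$ nor a lens space.
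So it has at most two Seifert fibrations up to isomorphism, and at most one with orientable base.
By the orbifold theorem and the classification of Seifert links, a 3-bridge link covered by $M$ is one of the following (see \cite[Section 4, Case 1]{Jan2}):
a generalized Montesinos link; a $(3,m)$-torus link; or the union $U_m$ of a $(2,m)$-torus knot and the exceptional fiber of index 2.

A generalized Montesinos link is determined by the associated fibration of $M$ and the cyclic order of its non-integral tangles up to reversal \cite{Mon}.
For a 3-bridge link there are at most three such tangles \cite{BZ}, so the order is irrelevant.
Hence there are at most two links of this kind.

For $m>0$, the covering of the $(3,\pm m)$-torus link has base orbifold
$$S^2(2,3,m),\quad S^2(3,3,m/2),\quad S^2(2,2,2,m/3)\quad\text{or}\quad T^2(m/6)$$
when $\gcd(m,6)$ is $1$, $2$, $3$ or $6$, respectively.
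The covering of $U_{\pm m}$ has base orbifold $S^2(2,4,m)$.
In each family the base determines $m$.
The Euler number is nonzero, and its sign determines the sign in $\pm m$.
So each family contributes at most one link, and $n(M)\le4$.

\case{3}{$M$ is hyperbolic.}

Let $H$ be the set of isometries of $M$ of the form $\tau_F$.
Every $\tau_F$ is conjugate to an element of $H$, so $n(M)\le|H|$.
Any two elements of $H$ commute and have a common fixed point.
To see this, conjugate the finite group given by Theorem \ref{rs} into the isometry group by a map homotopic to the identity, and recall that homotopic isometries are equal.
Thus $H$ generates an elementary abelian 2-group $A$.

Fix $\tau\in H$, and let $L\subset S^3$ be its branch set.
A nontrivial element of $A$ fixing a component of $\fix\tau$ pointwise is equal to $\tau$.
Each $\sigma\in A\setminus\langle\tau\rangle$ induces an involution of $S^3$.
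Its fixed set $a(\sigma)$ is empty or a circle, and the preimage of $a(\sigma)$ in $M$ is $\fix\sigma\cup\fix\sigma\tau$.

\begin{claim}\label{axes}
{\rm(a)} If $a(\sigma)\cap L=\emptyset$, then $\sigma$ or $\sigma\tau$ acts freely.

{\rm(b)} Each $\sigma\in H\setminus\{\tau\}$ acts as a reflection on every component of $\fix\tau$.
\end{claim}

\begin{proof}
(a) The sets $\fix\sigma$ and $\fix\sigma\tau$ are closed, disjoint and $\tau$-invariant.
Their images therefore partition the connected set $a(\sigma)$ into two closed subsets, and one of them is empty.

(b) Suppose that $a(\sigma)$ meets exactly $j$ components of $L$.
Then $j\ge1$, because $\sigma$ and $\tau$ have a common fixed point.
Each of these components is reflected, so $L$ cuts $a(\sigma)$ into $2j$ arcs, and the preimage of each arc is a circle.
At a common fixed point, $\sigma$, $\tau$ and $\sigma\tau$ are $\pi$-rotations about three perpendicular axes.
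Hence these circles belong alternately to $\fix\sigma$ and to $\fix\sigma\tau$, and $\fix\sigma$ has $j$ components.
But $\fix\sigma$ and $\fix\tau$ have the same number of components.
So every component of $L$ is reflected.
\end{proof}

By (b), $A/\langle\tau\rangle$ acts on each component of $\fix\tau$, and the action is faithful.
So $|A|\le8$.
If $|A|\le4$, then $|H|\le3$.

If $|A|=8$, then $A/\langle\tau\rangle$ contains exactly two reflections, and they are represented by elements $\sigma_1,\sigma_2\in H$.
Thus $H\subset\{\tau,\sigma_1,\sigma_1\tau,\sigma_2,\sigma_2\tau\}$.
The product $\sigma_1\sigma_2$ acts freely on $\fix\tau$, but it has a fixed point in $M$.
By (a), $\sigma_1\sigma_2\tau$ acts freely on $M$.
So $\sigma_1\tau$ has no common fixed point with $\sigma_2$, and $\sigma_2\tau$ has none with $\sigma_1$.
Neither belongs to $H$, and again $|H|\le3$.

\begin{remark}
For knots, the bound of six needs only the commutativity in Theorem \ref{rs}.
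In that case $\fix\tau$ is a single circle, so $|A|\le8$.
If $|A|=8$, then one of the seven involutions in $A$ acts freely by Claim \ref{axes}(a).
\end{remark}

\case{4}{$M$ is irreducible and its JSJ system is nonempty.}

We apply Theorem \ref{kob} and Lemma \ref{form}.
If $F$ satisfies (1), (2) or (4), then $\tau_F$ is admissible on every JSJ piece, and the lemmas of Section \ref{pieces} apply.
For (3) we use the following claim.

\begin{claim}\label{free}
Fix a decomposition $M=X\cup_TY$ as in Theorem \ref{kob}{\rm(3)}, including the fibration of $X$.
All surfaces $F$ satisfying {\rm(3)} for this decomposition give the same link $L_F$.
\end{claim}

\begin{proof}
By the uniqueness of the 2-bridge sphere, $\tau_F|_Y$ is, up to conjugation by an isotopy, an element of a fixed group $G$ which acts freely on $T$.
If $K$ is a knot, it is $\rho$.
If $K$ has two components, there are two candidates, whose actions on $H_1(T)$ differ by a sign.
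Only one of them is possible, since $\tau_F$ reverses the fibers of $X\in A[k]$.
So we may assume that $\tau=\tau_F|_Y$ does not depend on $F$.

By Lemma \ref{form}, $X/\tau_F$ is the union of two rational tangles glued along two disks, each meeting the branch set twice.
It is therefore a solid torus $W$, whose meridian is the image of the fiber.
Fix a longitude $\ell$ on $\partial W=T/\tau$.
We may identify $W$ with a standard solid torus with preferred longitude $\ell$, so that the branch set is the closure of the sum of two rational tangles, of slopes $x_1$ and $x_2$.

Modulo $\Z$, the numbers $x_1$ and $x_2$ are the Seifert invariants of $X$.
The sum $x_1+x_2$ is given by the Euler number of $X$ relative to the preimage of $\ell$.
So $(x_1,x_2)$ is independent of $F$, up to the moves
$$(x_1,x_2)\mapsto(x_1+1,x_2-1),\qquad(x_1,x_2)\mapsto(x_2,x_1).$$
Both moves are realized by isotopies in $W$.
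The $\pi$-rotation of $W$ which reverses the meridian and the longitude also interchanges $x_1$ and $x_2$.
Hence, for any two surfaces $F$, the resulting pairs are related by a diffeomorphism which is the identity on $\partial W$.
It extends by the identity over $Y/\tau$.
\end{proof}

\case{4.1}{Some JSJ torus is non-separating.}

Every $F$ satisfies (3) with $X\in A[k]$.
If $M$ is a Sol torus bundle, it has at most two genus-2 Heegaard surfaces up to isotopy \cite{CS}.
Otherwise, by Claim \ref{free}, it suffices to count decompositions.

If there are two JSJ pieces, the decomposition is determined by which piece is $X$, so there are at most two.
Suppose that there is one piece $N$ and one JSJ torus $T_0$.
Then either $X=N$, which gives at most one decomposition, or $Y=N$ and the decomposition is determined by the meridian slope on $T_0$.

If $N$ is hyperbolic, then $Y=N$, and filling a given boundary torus of $N$ along the meridian gives a solid torus.
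Any two slopes with this property have distance at most one \cite{Wu}, so there are at most three.
If $Y=N$ is Seifert fibered, then $K$ is a $(2,2m)$-torus link.
The meridian meets the fibers from both sides of $T_0$ exactly once.
These two fiber slopes are different, so there are at most two choices.
In all cases $n(M)\le3$.

\case{4.2}{All JSJ tori separate, and some $F$ satisfies {\rm(3)}.}

Here $M=X\cup E(K)$, where $X\in\Mo[k]$ and the fiber of $X$ is the meridian $\mu$ of the 2-bridge knot $K$.
The piece $X$ is the only one which fibers over a M\"obius band.
By Claim \ref{free}, the surfaces satisfying (3) give one link.

If there are other surfaces, they satisfy (1) or (2).
Then $k\le1$, and so $c(X)\le1$.
If $K$ is a torus knot, then $E(K)\in D[2]$ and the index is at most 2, by Lemma \ref{seif}.
If $K$ is hyperbolic, then $B$ is cyclic and $B_2=\{1,\rho\}$, so $c(E(K))\le2$.
Since $\rho$ acts freely on $K$, we have $t(\rho)\notin\{0,\mu\}$, so the index is 1.
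Either way Lemma \ref{glue} gives at most two further links, and $n(M)\le3$.

\case{4.3}{No $F$ satisfies {\rm(3)}.}

Suppose first that there are two JSJ pieces and that neither is in $D[3]$.
One of them is in $D[2]$.
If the other is Seifert fibered, each piece has at most one class, and the index is at most $|H_1(T;\Z_2)|=4$.
If the other is hyperbolic, it has at most $|B_2|$ classes, and the index is at most $4/|B_2|$.
So $n(M)\le4$.

Suppose next that there are three pieces, as in (4).
The two outer pieces have at most one class each, and they contribute the meridians $\mu_1,\mu_2$ of $K$ to the subgroup in Lemma \ref{glue}.
If $Y$ is Seifert fibered, then $Y\in A[1]$ has at most one class, and the index is at most $16/4=4$.

If $Y$ is hyperbolic, then $t(B_2)\cap\langle\mu_1,\mu_2\rangle=0$.
Indeed, by Lemma \ref{hyp}, a nontrivial $\beta\in B_2$ with $t(\beta)\in\langle\mu_1,\mu_2\rangle$ would translate both boundary tori by half a meridian.
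It would extend to an involution of $S^3$ fixing both components of $K$ pointwise, contrary to Smith theory.
Hence
$$n(M)\le|B_2|\cdot\frac{16}{4|B_2|}=4.$$

Suppose finally that one piece is in $D[3]$, as in (2).
If $K$ is a torus knot, the fibers of the two pieces meet once.
Then the index is 1 and $n(M)\le3$.
If $K$ is hyperbolic, then $M$ is of type $(p,q;r_1,r_2,r_3)$, and Proposition \ref{count} applies.

\medskip
This proves Theorem \ref{main}, assuming Proposition \ref{count}.

\section{Proof of Proposition \ref{count}}\label{extremal}

Write $M=N\cup_TE(K)$.
Since $N\in D[3]$, every genus-2 Heegaard surface $F$ satisfies Theorem \ref{kob}(2) for this decomposition.
By Lemma \ref{seif}, the restrictions $\tau_F|_N$ lie in at most $c$ classes.
By Lemma \ref{form} and the uniqueness of the 2-bridge sphere, $\tau_F|_{E(K)}$ lies in the class of $s_1$ or $s_2$.

If $q^2\equiv1\pmod p$, then $\rho=\beta^2$ for a generator $\beta$ of $B$.
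In that case $\beta s_1\beta^{-1}=\rho s_1=s_2$, and these two classes coincide.
The index is 1, because $\mu$ and $t(\rho)$ generate $H_1(T;\Z_2)$.
Lemma \ref{glue} therefore gives $n(M)\le cd$.

For the reverse inequality we use the surfaces of Kobayashi \cite{Kob}, which are also listed in \cite[Section 4, Case 2.2]{Jan2}.
The 2-bridge sphere of $K$ meets $E(K)$ in a four-holed sphere $P$.
Its boundary consists of meridians $m_1,m_2,m_3,m_4$, in cyclic order on $T$.
It cuts $E(K)$ into two genus-2 handlebodies $E_1$ and $E_2$, the exteriors of the upper and the lower tangle.
Each $E_j$ is a boundary connected sum of two solid tori, with one longitudinal annulus of $E_j\cap T$ on each summand.
We choose the labels so that the annuli of $E_1\cap T$ are bounded by $m_1\cup m_2$ and by $m_3\cup m_4$.

Fix $i\in\{1,2,3\}$ and $j\in\{1,2\}$.
Choose disjoint saturated annuli $A_1,A_2\subset N$ with the same boundaries as the two annuli of $E_j\cap T$, cutting $N$ into solid tori $U_1,U_2,U_3$ with one exceptional fiber each.
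Here $U_2$ is the solid torus between $A_1$ and $A_2$, and we require that its exceptional fiber have invariant $r_i$.

The manifold $E_j\cup U_1\cup U_3$ is a boundary connected sum of two solid tori.
The manifold $E_{3-j}\cup U_2$ is a solid torus with a 1-handle attached.
Hence
$$F_{ij}=P\cup A_1\cup A_2$$
is a genus-2 Heegaard surface.
By Lemma \ref{form}, its involution $\tau_{ij}$ restricts to $s_j$ on $E(K)$ and preserves $U_1$, $U_2$ and $U_3$.
Since $M$ contains an essential torus, its Heegaard genus is 2, and the branch set of $\tau_{ij}$ is a 3-bridge link.

Suppose that $\tau_{ij}$ and $\tau_{i'j'}$ are conjugate.
By the uniqueness of the JSJ decomposition, their restrictions represent conjugate elements in the mapping class group of $E(K)$, and also in that of $N$.
If $d=2$, the first of these groups is the abelian group $G$, so $j=j'$.

On $N$, the involution $\tau_{ij}$ reverses the fibers.
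It therefore induces an orientation-reversing mapping class of the base, which we regard as a four-punctured sphere.
Such a mapping class acts on slopes by a matrix of determinant $-1$, and so preserves at most two isotopy classes of essential simple closed curves.
In our case these are the curve enclosing the cone points of $U_1$ and $U_2$, and the curve enclosing those of $U_2$ and $U_3$.

Thus the exceptional fiber of $U_2$ is characterized by the mapping class of $\tau_{ij}|_N$: its cone point is the only one enclosed by both invariant curves.
An orientation-preserving diffeomorphism of $N$ preserves Seifert invariants, so $r_i=r_{i'}$.
The involutions $\tau_{ij}$ therefore represent at least $cd$ conjugacy classes, and Proposition \ref{count} follows.

\begin{proof}[Proof of Corollary \ref{cor}]
The second assertion is part of Theorem \ref{main}.
For the first, remove a neighborhood of a regular fiber from the Poincar\'e homology sphere.
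Glue in the exterior of the figure-eight knot $S(5,2)$, sending its meridian to a fiber and its longitude to the meridian of the removed solid torus.
The result $M$ is an integral homology sphere.
It is of type $(5,2;r_1,r_2,r_3)$, where the $r_i$ have denominators $2$, $3$ and $5$.
So $n(M)=6$, and the six links are knots.

An orientation-reversing diffeomorphism of $M$ would send the Seifert invariant with denominator 3 to its negative, which is impossible.
Hence none of the six knots is the mirror image of another.
They are prime because $M$ is irreducible, and they are not torus knots because $M$ is not Seifert fibered.
A prime satellite knot has bridge number at least four \cite{Sch}.
So all six knots are hyperbolic.
\end{proof}

\end{document}
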